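\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=red]{hyperref}

\newenvironment{reminder}[1]{\par\smallskip\noindent{\bf Reminder of #1. }\em}{\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\HALF}{\mathrm{HALF}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\tO}{\tilde{O}}

\title{Sharper Size-Depth Tradeoffs for Symmetric Functions in CC0 and ACC0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
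How much does each layer of a $\MOD_m$ circuit, and each prime factor of $m$, help it to count? Chapman and Williams showed that if $m$ has $r\ge2$ distinct prime factors, then every symmetric function on $n$ bits has depth-three $\MOD_m$ circuits of size $\exp(\tO(n^{1/r}))$. They also gave size-depth tradeoffs for $\CC^0$ and $\ACC^0$. We obtain smaller exponents in all three settings.

In depth three, we achieve size $\exp(\tO(n^{3/(4r-1)}))$ for suitable $m$ with $r$ prime factors. These circuits use one generalized modular gate, at the output, which accepts an interval of residues. With ordinary $\MOD_m$ gates alone, we achieve size $\exp(\tO(n^{1/((r-1)(d-2)+1)}))$ in depth $d\ge3$. With AND and OR gates as well, we achieve size $\exp(\tO(n^{1/(2(r-1)(d-3)+3)}))$ in depth $d\ge4$.

The last bound improves the previous exponent for every $r\ge2$ and $d\ge4$, by a factor approaching six as $r$ and $d$ grow. It is optimal up to three layers of depth if the torus polynomial conjecture of Bhrushundi, Hosseini, Lovett, and Rao is true.
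\end{abstract}

\section{Introduction}

A $\MOD_m$ gate outputs $1$ when the sum of its inputs is a multiple of $m$. Constant-depth circuits of such gates are called $\CC^0[m]$ circuits, and adding AND, OR, and NOT gates gives $\AC^0[m]$. We study the size these circuits need in order to compute symmetric functions such as MAJORITY.

Without composite moduli, the answer is known fairly precisely. Depth-$d$ $\AC^0$ circuits need size $\exp(\Omega(n^{1/(d-1)}))$~\cite{Has86}, and Lecomte and Ramakrishnan~\cite{LR26} recently matched this bound for all symmetric functions. For prime $p$, depth-$d$ $\AC^0[p]$ circuits for MAJORITY need size $\exp(\Omega(n^{1/(2d)}))$~\cite{Raz87,Smo87}. Oliveira, Santhanam, and Srinivasan~\cite{OSS19} raised this to $\exp(\Omega(n^{1/(2d-4)}))$ for $p=2$.

Chapman and Williams~\cite{CW22} showed that composite moduli give smaller circuits. Throughout the paper, $m$ is a constant with $r\ge 2$ distinct prime factors. The table lists values of $\kappa$ for which every symmetric function has circuits of size $\exp(\tO(n^{1/\kappa}))$, so larger entries are better. To our knowledge, the middle column was the state of the art, already for MAJORITY.

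\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Circuits & Chapman and Williams & This paper\\ \hline
depth $3$, generalized output gate & $r$ & $(4r-1)/3$ (suitable $m$)\\
$\CC^0[m]$, depth $d\ge3$ & $r+d-3$ & $(r-1)(d-2)+1$\\
$\CC^0[m]$, large depth $d$ & $(r-1)(d-c)/c$, with $c\ge6$ & $(r-1)(d-2)+1$\\
$\AC^0[m]$, depth $d\ge4$ & $(r+3)(d-1)/3-1$ (certain $m,d$) & $2(r-1)(d-3)+3$
\end{tabular}
\end{center}

\paragraph{Below $n^{1/r}$ in Depth Three.}
A \emph{generalized} $\MOD_m$ gate accepts when its input sum lies in a prescribed set of residues modulo $m$. This is the model used in~\cite{IKK22}, for example. We need one such gate. Let $\HALF_m$ output $1$ when its input sum modulo $m$ lies in $\{1,\ldots,\lfloor m/2\rfloor\}$.

For a prime $q\mid m$, let $m_q$ be the largest power of $q$ dividing $m$. Define $t(m)$ to be the largest size of a set $T$ of prime factors of $m$ such that
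\begin{equation}\label{eq:T}
\sum_{q\in T}\frac1{m_q}<\frac12 .
\end{equation}
We always have $1\le t(m)\le r$, and $t(m)=r$ once the prime powers $m_q$ are large enough.

\begin{theorem}\label{thm:three}
Let $t=t(m)$. Every symmetric function on $n$ bits has a $\HALF_m\circ\MOD_m\circ\MOD_m$ circuit of size $\exp(\tO(n^{3/(3r+t-1)}))$. In particular, size $\exp(O(n^\eps))$ is achieved with a modulus $m\le(1/\eps)^{(3/4+o(1))/\eps}$, where the $o(1)$ is as $\eps\to0$.
\end{theorem}

For $m=21$ or $m=24$, the exponent drops from $1/2$ to $3/7$. For $m=385$, it drops from $1/3$ to $3/11$. For the product of the first $r$ primes, which is the modulus used in~\cite{CW22}, it drops from $1/r$ to $(3/4+o(1))/r$. By comparison, Pago~\cite{Pag26} proved that the exponent $1/r$ cannot be improved at any depth, even for AND, by circuits that are invariant under all permutations of the inputs.

Theorem~\ref{thm:three} has two limitations. It gives no gain when $t(m)=1$, as for $m=6$ and $m=30$. Also, we do not improve the depth-three exponent when the output must be an ordinary $\MOD_m$ gate. Section~\ref{sec:conclusion} explains what such an improvement would require.

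From depth four onward, we get an improvement with ordinary gates too.

\begin{theorem}\label{thm:cc}
Let $d\ge3$ and $t=t(m)$. Every symmetric function on $n$ bits has a depth-$d$ circuit of size $\exp(\tO(n^{1/\kappa}))$, where
\begin{enumerate}
\item[(a)] $\kappa=(r-1)(d-2)+1$, with $\MOD_m$ gates only;
\item[(b)] $\kappa=(r-1)(d-2)+1+(t-1)/3$, with a $\HALF_m$ output gate and $\MOD_m$ gates elsewhere.
\end{enumerate}
\end{theorem}

The value in (a) exceeds $r+d-3$ by $(r-2)(d-3)$. It also removes the constant-factor loss $c$ from the large-depth tradeoff of~\cite{CW22}. A tradeoff of this shape was known for the AND function: Idziak, Kawa{\l}ek, and Krzaczkowski~\cite{IKK22} obtained $\kappa=(r-1)(d-2)+\varpi$, where $\varpi$ is the number of prime factors of $m$ that are at least $r$.

\paragraph{Doubling the Gain in ACC0.}
One layer of AND gates and one layer of OR gates, placed at the top, make each modular layer twice as effective.

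\begin{theorem}\label{thm:acc}
Let $d\ge4$. Every symmetric function on $n$ bits has a depth-$d$ circuit of the form $\AND\circ\OR\circ\MOD_m\circ\cdots\circ\MOD_m$ and of size $\exp(\tO(n^{1/(2(r-1)(d-3)+3)}))$.
\end{theorem}

This holds for every $m$ that is not a prime power. It is strictly better than the $\AC^0[m]$ bound of~\cite{CW22} for all $r\ge2$ and $d\ge4$, including their refinement for even $m$, in which $r+3$ becomes $r+7/2$. For $m=6$ the exponent is $1/(2d-3)$. By the lower bound of~\cite{OSS19}, $\AC^0[6]$ circuits for MAJORITY are therefore smaller than all $\AC^0[2]$ circuits for it of the same depth, at every depth $d\ge4$.

\paragraph{How Much Room Is Left?}
Chapman and Williams gave conditional evidence that $\kappa=O(rd)$, with an unspecified constant. Theorem~\ref{thm:acc} determines the constant, under a different conjecture. The \emph{torus degree} of a Boolean function $f$ at error $\eps$ is the least degree of a real polynomial $P$ such that $P(x)-f(x)/2$ is within $\eps$ of an integer for every $x\in\{0,1\}^n$.

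\begin{hypothesis}[{\cite[Conjecture 5]{BHLR19}}]\label{hyp}
The torus degree of MAJORITY at error $1/(20n)$ is $\Omega(\sqrt{n/\log n})$.
\end{hypothesis}

Osaki and Mori~\cite{OM26} recently derived an explicit $\AC^0[m]$ lower bound from this hypothesis. Our circuits match it up to three layers.

\begin{theorem}\label{thm:optimal}
For $d\ge4$, let $\kappa^*(m,d)$ be the supremum of all $\kappa$ such that MAJORITY has depth-$d$ $\AC^0[m]$ circuits of size $\exp(O(n^{1/\kappa}))$. Under Hypothesis~\ref{hyp},
\[2(r-1)(d-3)+3\ \le\ \kappa^*(m,d)\ \le\ 2(r-1)d.\]
\end{theorem}

The left inequality is unconditional, and the right one is due to~\cite{OM26}. Details are in Appendix~\ref{app}.

\paragraph{Techniques and Their Sources.}
As in~\cite{CW22}, we count modulo prime powers with the polynomials of Barrington, Beigel, and Rudich~\cite{BBR94}, and we finish two of the constructions by enumerating the weights of a few blocks. The idea that a gate working modulo $q$ should read the results of all primes other than $q$ comes from the AND circuits of~\cite{IKK22}. We use it to pass entire Hamming weights from layer to layer. Recovering a weight from a residue and a sampled estimate is the idea behind the probabilistic polynomials of Alman and Williams~\cite{AW15}, and~\cite{OSS19} combines coarse and modular counting in a related way. Our use of the output gate is in the spirit of Hansen's polynomials for modular counting~\cite{Han06}, which build on the simultaneous-message viewpoint of~\cite{BGL06}.

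The main new step is in depth three. We define a collection of votes, most of which are correct, and which every prime can compute \emph{identically}. Each prime counts the votes modulo its own prime power, and the output gate combines these counts. Thus the prime factors of $m$ are used once to compute the votes and a second time to count them.

\section{Preliminaries}

\paragraph{Notation.}
The modulus $m$ and depth $d$ are constants, and $n$ is sufficiently large. The notation $\tO$ hides factors polynomial in $\log n$. Size is the number of gates. As in~\cite{CW22}, gates may have repeated wires and constant inputs. In $G_1\circ\cdots\circ G_d$, the output gate has type $G_1$. We let wires skip layers, since a $\MOD_m$ gate can copy a bit. The letters $p$ and $q$ always denote prime factors of $m$.

We write $[E]$ for the indicator of a statement $E$, and $|z|$ for the Hamming weight of $z$. For a set or sequence $S$ of coordinates, $z(S)=\sum_{i\in S}z_i$, counted with multiplicity. A symmetric function is written $f(x)=g(|x|)$, with $g:\Z\to\{0,1\}$.

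Each construction has a target exponent $1/\kappa$, with $\kappa\ge2$. We set
\[U=\lceil n^{1/\kappa}\rceil,\qquad L=\lceil\log_2(n+1)\rceil,\qquad K=UL.\]
Let $K_p$ be the least power of $p$ greater than $K$, and let $M=\prod_pK_p$. Then
\[K<K_p\le pK,\qquad M>K^r,\qquad M/K_q>K^{r-1}\ \text{ for every }q.\]
Our goal is always size $\exp(\tO(U))$.

For $k\mid m$, a \emph{level-$h$ form modulo $k$} is an integer affine combination, reduced modulo $k$, of inputs and of $\MOD_m$ gates of depth at most $h-1$. A single $\MOD_m$ gate of depth at most $h$ can test whether such a form $F$ equals $c$, by summing $(m/k)(F-c)$.

While building a circuit, we keep a \emph{pool} of $n^{O(1)}$ forms with prime moduli. Initially it contains each input $x_i$, as a level-$1$ form modulo each $p$. A \emph{$(q,h)$-polynomial} is an integer polynomial in the indicators $[F=c]$, where $F$ ranges over pool forms of level at most $h$ whose modulus is \emph{not} $q$. Any integer-valued function of $j$ such forms is a $(q,h)$-polynomial of degree at most $j$.

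\paragraph{Tools.}
Our first tool is the standard linearization of products of modular tests. Versions of it appear in~\cite{CP19,CW22,IKK22}.

\begin{lemma}\label{lem:linear}
Let $\Phi$ be a $(q,h)$-polynomial of degree at most $D$, where $D\ge1$. After adding $n^{O(D)}$ gates, $\Phi\bmod m_q$ is a level-$(h+1)$ form. The same then holds for $\Phi\bmod q$.
\end{lemma}

\begin{proof}
Let $k$ be the product of the prime factors of $m$ other than $q$. Consider a monomial $\prod_{i=1}^j[F_i=c_i]$, where $F_i$ has modulus $p_i$. It equals $[v=0]$, where $v\in\Z_k^j$ has entries $v_i=(k/p_i)(F_i-c_i)$. Each $v_i$ is a level-$h$ form modulo $k$.

Let $\omega$ be a primitive $k$-th root of unity, so that $k^j[v=0]=\sum_{a\in\Z_k^j}\omega^{\langle a,v\rangle}$. Since $1$ belongs to a $\Z$-basis of $\Z[\omega]$, there is an additive map $\lambda:\Z[\omega]\to\Z$ with $\lambda(1)=1$. Applying it gives
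\[k^j[v=0]=\sum_{a\in\Z_k^j}\sum_{c\in\Z_k}\lambda(\omega^c)\,[\langle a,v\rangle=c].\]
Each indicator on the right is one gate of depth at most $h$, and $k$ is invertible modulo $m_q$. There are $n^{O(D)}$ monomials, and each uses at most $k^{D+1}$ gates.
\end{proof}

The next definition is the invariant of all our constructions. Let $X\subseteq\{0,1\}^n$. A function $y$ of the input is \emph{shared at level $h$ on $X$} if, for every $q$, there are at most $L^4$ pool forms of level at most $h$, with moduli other than $q$, whose values determine $y(x)$ for all $x\in X$. We omit $X$ when it is the whole cube. Every function of a shared value is shared. Since $r\ge2$, each input bit is shared at level $1$.

\begin{lemma}\label{lem:count}
Let $y_1,\ldots,y_B$ be bits shared at level $h$ on $X$. For every $p$ and every $\phi:\Z_{K_p}\to\F_p$, the function $\phi(\sum_iy_i\bmod K_p)$ agrees on $X$, modulo $p$, with a $(p,h)$-polynomial of degree at most $K_pL^4$.
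\end{lemma}

\begin{proof}
We follow~\cite{BBR94}. By Lucas' theorem, for $0\le j<K_p$ the value $\binom wj\bmod p$ depends only on $w\bmod K_p$. The matrix $\left(\binom wj\right)_{0\le w,j<K_p}$ is unitriangular, so these functions span all maps $\Z_{K_p}\to\F_p$. For $w=\sum_iy_i$, the number $\binom wj$ is the $j$-th elementary symmetric polynomial in the $y_i$. Finally, each $y_i$ agrees on $X$ with a $(p,h)$-polynomial of degree at most $L^4$.
\end{proof}

In the situation of Lemma~\ref{lem:count}, we \emph{record the sum $\sum_iy_i$ at level $h+1$} as follows. For each $p$, apply Lemma~\ref{lem:count} to each base-$p$ digit of $\sum_iy_i\bmod K_p$. Convert the resulting polynomials to level-$(h+1)$ forms modulo $p$ by Lemma~\ref{lem:linear}, and add these forms to the pool.

Recording a sum costs $\exp(\tO(U))$ gates and adds $O(L)$ forms. On $X$, these forms determine the sum modulo $M$, and those with modulus other than $q$ determine it modulo $M/K_q$. We will record only $n^{O(1)}$ sums in any pool.

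To add integers $w_1,\ldots,w_B\in\{0,\ldots,n\}$, we use their \emph{columns} $z^0,\ldots,z^{L-1}\in\{0,1\}^B$, where $z^j_i$ is bit $j$ of $w_i$. Thus $\sum_iw_i=\sum_j2^j|z^j|$.

\section{Smaller CC0 Circuits for Symmetric Functions}

We start with depth three and turn to larger depths in Section~\ref{sec:tradeoff}.

As a warm-up, here is an outline for $m=21$, ignoring logarithmic factors. Let $n=K^{7/3}$. In the second layer, each of the primes $3$ and $7$ can learn $|x|$ modulo $M\approx K^2$. Each can also learn the exact weight of any sample of $K$ inputs. A random sample estimates $|x|$ to within $M/2$, except with probability about $\exp(-K^{1/3})$. An accurate estimate and the residue together determine $|x|$, so each sample gives a vote for $f(x)$.

Take about $K^2$ samples. Since $K^2\cdot K^{1/3}=n$, a union bound lets us fix them so that most votes are correct for every $x$. The prime $3$ counts the votes modulo $K_3$, and the prime $7$ counts them modulo $K_7$. Neither count reveals the majority vote. But both primes count the same votes, including the wrong ones, so the output gate can combine the counts by Chinese remaindering.

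We now give the general construction. Fix a set $T$ of $t=t(m)$ primes satisfying~\eqref{eq:T}, and put
\[\beta=r+\frac{t-1}3,\quad B=\lceil U^\beta\rceil,\quad s=K^{r-1},\quad M_T=\prod_{q\in T}K_q,\quad N=\lfloor M_T/2\rfloor,\quad\delta=\frac1{4m}.\]
We will use $N$ samples of size $s$. The first lemma shows how the output gate reads the result of the vote.

\begin{lemma}\label{lem:half}
There are functions $\sigma_q:\Z_{K_q}\to\Z$, for $q\in T$, such that a $\HALF_m$ gate with input sum
\[\Sigma(u)=\sum_{q\in T}\frac m{m_q}\,\sigma_q(u\bmod K_q)\]
rejects for all integers $0\le u\le\delta N$ and accepts for all integers $(1-\delta)N\le u\le N$.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem, there are integers $c_q$ with $\sum_{q\in T}c_q/K_q\equiv1/M_T\pmod1$. Let $\sigma_q(u)=\lfloor m_q\{c_qu/K_q\}\rfloor$, where $\{\cdot\}$ denotes fractional part. Then $\sigma_q(u)/m_q$ falls short of $\{c_qu/K_q\}$ by less than $1/m_q$. Hence
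\[\frac{\Sigma(u)}m\equiv\frac u{M_T}-e\pmod 1,\qquad\text{where}\quad 0\le e<\sum_{q\in T}\frac1{m_q}\le\frac{m-1}{2m}.\]
The last inequality holds because the sum is a multiple of $1/m$ and is less than $1/2$. It follows that $Y=m(u/M_T-e)$ is an integer congruent to $\Sigma(u)$ modulo $m$.

If $0\le u\le\delta N$, then $-m/2<Y\le m\delta/2<1$. So $Y\bmod m$ is either $0$ or greater than $m/2$, and the gate rejects.

If $(1-\delta)N\le u\le N$, then $1/2-\delta\le u/M_T\le1/2$, as $M_T\ge4m$. So $Y\le m/2$ and $Y>m(1/2-\delta)-(m-1)/2=1/4$, and the gate accepts.
\end{proof}

The second lemma supplies the samples. It is what determines the value of $\beta$.

\begin{lemma}\label{lem:sample}
There are sequences $S_1,\ldots,S_N\in\{1,\ldots,B\}^s$ such that, for every $z\in\{0,1\}^B$, all but at most $\delta N/L$ indices $i$ satisfy
\begin{equation}\label{eq:accurate}
\left|\frac Bs\,z(S_i)-|z|\right|<\frac M2 .
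\end{equation}
\end{lemma}

\begin{proof}
Choose all entries independently and uniformly, and fix $z$. By Hoeffding's inequality, each $S_i$ violates~\eqref{eq:accurate} with probability at most $2e^{-E}$, where
\[E=\frac{sM^2}{2B^2}\ge\frac{K^{3r-1}}{8U^{2\beta}}\ge\frac{U^{\beta-t}L^5}8 .\]
Here we used $3r-1-2\beta=\beta-t$ and $r\ge2$. The probability of more than $\delta N/L$ violations is therefore at most
\[2^N(2e^{-E})^{\delta N/L}\le4^Ne^{-\delta NE/L}.\]
Since $\beta\ge t$ and $N\ge U^t$, we have $NU^{\beta-t}\ge\max(N,B/2)$. So $\delta NE/L\ge(\delta/8)L^4\max(N,B/2)$, which exceeds $B+2N$ for large $n$. A union bound over the $2^B$ choices of $z$ completes the proof.
\end{proof}

We state the construction for shared integers rather than input bits, so that we can reuse it at larger depths.

\begin{theorem}\label{thm:top}
Let $w_1,\ldots,w_B$ take values in $\{0,\ldots,n\}$ and be shared at level $h$, and let $g:\Z\to\{0,1\}$. After adding $\exp(\tO(U))$ $\MOD_m$ gates, a $\HALF_m$ gate of depth at most $h+2$ computes $g(w_1+\cdots+w_B)$.
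\end{theorem}

\begin{proof}
Let $z^0,\ldots,z^{L-1}$ be the columns of the $w_i$, and take the samples from Lemma~\ref{lem:sample}. Record all the sums $|z^j|$ and $z^j(S_i)$ at level $h+1$. We have $0\le z^j(S_i)\le s<M/K_q$ for every $q$. Hence, for each $i$, the tuple $(z^j(S_i))_{j<L}$ is shared at level $h+1$, using $O(L^2)$ forms.

\emph{The votes.} Fix $\rho\in\Z_M^L$ and an index $i$. Let $a_j$ be the integer congruent to $\rho_j$ modulo $M$ that is nearest to $(B/s)z^j(S_i)$, taking the smaller one in a tie. Define
\[V_{i,\rho}=g\Big(\sum_j2^ja_j\Big),\qquad u_\rho=\sum_{i=1}^NV_{i,\rho}.\]
The bit $V_{i,\rho}$ is a function of the tuple above, so it is shared at level $h+1$. This is true on every input, whether or not the sample is accurate.

Let $\rho(x)=(|z^j|\bmod M)_{j<L}$ be the true residues, and let $u(x)=u_{\rho(x)}(x)$. For each $x$, all but at most $\delta N$ samples satisfy~\eqref{eq:accurate} for all $L$ columns. For such a sample and $\rho=\rho(x)$, we get $a_j=|z^j|$ for all $j$, so its vote is correct. Therefore
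\begin{equation}\label{eq:gap}
u\le\delta N\ \text{ if }g\big(\textstyle\sum_iw_i\big)=0,\qquad\quad u\ge(1-\delta)N\ \text{ if }g\big(\textstyle\sum_iw_i\big)=1 .
\end{equation}

\emph{Counting the votes.} Fix $q\in T$ and $c\in\Z_{K_q}$. Then
\begin{equation}\label{eq:tally}
[u\equiv c\bmod K_q]=\sum_{\rho\in\Z_M^L}[u_\rho\equiv c\bmod K_q]\ \prod_{j<L}\ \prod_{p}\,\big[\,|z^j|\equiv\rho_j\bmod K_p\big].
\end{equation}
There are three kinds of factors on the right.
\begin{itemize}
\item The factor involving $u_\rho$ is, modulo $q$, a $(q,h+1)$-polynomial of degree at most $K_qL^4$. This is Lemma~\ref{lem:count} applied to the votes.
\item A factor with $p=q$ is, modulo $q$, a $(q,h)$-polynomial of degree at most $K_qL^4$. This is Lemma~\ref{lem:count} applied to the column $z^j$.
\item A factor with $p\ne q$ is a function of $O(L)$ recorded forms of modulus $p$, so it is a $(q,h+1)$-polynomial of degree $O(L)$.
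\end{itemize}
Thus~\eqref{eq:tally} agrees modulo $q$ with a $(q,h+1)$-polynomial of degree $\tO(U)$. The sum over $\rho$ does not increase the degree or enlarge the pool.

If an integer is congruent to $b\in\{0,1\}$ modulo $q$, then its $m_q$-th power is congruent to $b$ modulo $m_q$. Raising our polynomial to this constant power therefore computes $[u\equiv c\bmod K_q]$ modulo $m_q$. Multiply by $\sigma_q(c)$, sum over $c$, and apply Lemma~\ref{lem:linear}. This expresses $\sigma_q(u\bmod K_q)$ as a level-$(h+2)$ form modulo $m_q$, using $\exp(\tO(U))$ gates.

\emph{The output.} It follows that $\Sigma(u)$ is a level-$(h+2)$ form modulo $m$. Feed it to a $\HALF_m$ gate. By~\eqref{eq:gap} and Lemma~\ref{lem:half}, this gate computes $g(\sum_iw_i)$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:three}}
Every symmetric function has a $\HALF_m\circ\MOD_m\circ\MOD_m$ circuit of size $\exp(\tO(n^{3/(3r+t-1)}))$. Size $\exp(O(n^\eps))$ is achieved with a modulus $m\le(1/\eps)^{(3/4+o(1))/\eps}$.
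\end{reminder}

\begin{proof}
Take $\kappa=\beta$, so that $B\ge n$. Apply Theorem~\ref{thm:top} with $h=1$ to the input bits, padded with zeros. This proves the first claim.

For the second, let $m$ be the product of the first $r$ primes, and let $P=O(r\log r)$ be the largest of them. By Mertens' theorem, the sum of $1/p$ over $P^{2/3}<p\le P$ tends to $\ln(3/2)<1/2$. So for large $r$ we have $t(m)\ge r-P^{2/3}=(1-o(1))r$, and hence $\beta=(4/3-o(1))r$. The least $r$ with $\beta>1/\eps$ is $(3/4+o(1))/\eps$, and $m=r^{(1+o(1))r}$. The strict inequality $\beta>1/\eps$ absorbs the logarithmic factors.
\end{proof}

\subsection{A Size-Depth Tradeoff for CC0}\label{sec:tradeoff}

Each additional layer multiplies by $U^{r-1}$ the number of inputs whose weight can be shared.

\begin{lemma}\label{lem:blocks}
For every constant $h\ge1$, the weight of any set of at most $U^{(r-1)(h-1)}$ inputs can be shared at level $h$, by recording $n^{O(1)}$ sums.
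\end{lemma}

\begin{proof}
For $h=1$, the set contains at most one input. For the step from $h$ to $h+1$, split the set into at most $U^{r-1}$ parts, each of size at most $U^{(r-1)(h-1)}$. By induction, share their weights at level $h$. Record the $L$ column sums of these weights at level $h+1$.

Each column sum is at most $U^{r-1}$, which is less than $M/K_q$ for every $q$. So the $O(L^2)$ new forms with modulus other than $q$ determine all column sums exactly. They therefore determine the total weight.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:cc}}
For $d\ge3$, every symmetric function has a depth-$d$ circuit of size $\exp(\tO(n^{1/\kappa}))$, where (a) $\kappa=(r-1)(d-2)+1$ with $\MOD_m$ gates only, and (b) $\kappa=(r-1)(d-2)+1+(t-1)/3$ with a $\HALF_m$ output gate.
\end{reminder}

\begin{proof}
For (a), split the inputs into $U$ blocks of size at most $U^{(r-1)(d-2)}$. This is possible because $U^\kappa\ge n$. Share the block weights at level $d-1$ by Lemma~\ref{lem:blocks}, and fix any $q$. The function $f$ is determined by at most $UL^4$ pool forms with moduli other than $q$, so it is a $(q,d-1)$-polynomial of degree at most $UL^4$. By Lemma~\ref{lem:linear}, it is a level-$d$ form modulo $q$, at a cost of $\exp(\tO(U))$ gates. The output gate tests whether this form equals $1$.

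For (b), note that $\kappa=(r-1)(d-3)+\beta$. Split the inputs into $B=\lceil U^\beta\rceil$ possibly empty blocks of size at most $U^{(r-1)(d-3)}$. Share their weights at level $d-2$ by Lemma~\ref{lem:blocks}, and apply Theorem~\ref{thm:top} with $h=d-2$.
\end{proof}

\section{A Size-Depth Tradeoff for ACC0}

Lemma~\ref{lem:blocks} uses a modulus $R$ to add about $R$ bits. With randomness, the same modulus suffices for about $R^2$ bits. We use this at every modular layer, and remove all the randomness at once with two layers of AND and OR gates.

The following lemma is a form of the recursive sampling argument of~\cite{AW15}. In this section $B$ is a free parameter. A \emph{random chain} on $B$ points is a sequence
\[\{1,\ldots,B\}=S_0\supseteq S_1\supseteq\cdots\supseteq S_{7L},\]
where $S_{j+1}$ keeps each element of $S_j$ independently with probability $1/2$. The chain is \emph{good} for $z\in\{0,1\}^B$ if $S_{7L}=\emptyset$ and $|z(S_j)-2z(S_{j+1})|<L\sqrt B/2$ for all $j<7L$.

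\begin{lemma}\label{lem:chain}
Let $B\le n^2$. For each $z$, a random chain is good for $z$ with probability at least $1-n^{-4}$. For every integer $R\ge L\sqrt B$, there is a fixed rule that recovers $|z|$ from the residues $z(S_j)\bmod R$ whenever the chain is good for $z$.
\end{lemma}

\begin{proof}
The set $S_{7L}$ is nonempty with probability at most $B2^{-7L}\le n^{-5}$. Given $S_j$, the difference $z(S_j)-2z(S_{j+1})$ is a sum of at most $B$ independent uniform signs. By Hoeffding's inequality, its absolute value is at least $L\sqrt B/2$ with probability at most $2e^{-L^2/8}=n^{-\omega(1)}$. A union bound gives the first claim.

For the second, start from $z(S_{7L})=0$ and work backward. The value $z(S_j)$ is the unique integer in its residue class modulo $R$ at distance less than $R/2$ from $2z(S_{j+1})$. Finally, $z(S_0)=|z|$.
\end{proof}

Now fix $d\ge4$ and $\kappa=2(r-1)(d-3)+3$. We first build a probabilistic circuit of depth $d-1$ for testing the weight of a large block.

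\begin{lemma}\label{lem:random}
Let $w(x)$ be the weight of a set of at most $U^{\kappa-1}$ inputs, and let $v$ be an integer. There is a distribution on circuits of size $\exp(\tO(U))$, each an OR of $\MOD_m$ circuits of depth at most $d-2$, that computes $[w(x)\ne v]$ with error probability at most $n^{-2}$ on every $x$.
\end{lemma}

\begin{proof}
Place the inputs of the set at the leaves of a tree of height $d-3$, padding with zeros. The root has $U^{2r}$ children, and every other internal node has $U^{2(r-1)}$ children. The number of leaves is
\[U^{2r+2(r-1)(d-4)}=U^{\kappa-1}=O(n).\]
The weight of a node is the sum of the inputs below it.

Choose a random chain on the children of each internal node. Let $X$ be the set of inputs $x$ for which, at every internal node, the chain is good for all $L$ columns of the children's weights. These columns depend only on $x$, and not on the chains. By Lemma~\ref{lem:chain}, each fixed $x$ lies outside $X$ with probability $O(nL\cdot n^{-4})\le n^{-2}$. Fix the chains. It suffices to build a circuit that is correct on $X$.

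\emph{Below the root.} We show by induction on $i\le d-4$ that the weight of each node of height $i$ can be shared at level $i+1$ on $X$. This holds at the leaves. At a node of height $i\ge1$, the children's weights are shared at level $i$ on $X$. For each of their columns $z$ and each set $S_j$ in the node's chain, record $z(S_j)$ at level $i+1$. This adds $O(L^3)$ forms. On $X$, those with modulus other than $q$ determine the recorded sums modulo
\[M/K_q>K^{r-1}\ge L\sqrt{U^{2(r-1)}}.\]
By Lemma~\ref{lem:chain}, they determine every column sum, and hence the node's weight.

\emph{At the root.} The children's weights are shared at level $d-3$ on $X$. Record the sums $z(S_j)$ for the root's chain in the same way, obtaining forms $F_1,\ldots,F_k$ of level $d-2$, with $k=O(L^3)$. This time we use all $r$ primes. Since $M>K^r\ge L\sqrt{U^{2r}}$, the values of these forms determine $w(x)$ on $X$.

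For each tuple of values $c=(c_1,\ldots,c_k)$, we claim that $[F_1=c_1,\ldots,F_k=c_k]$ can be computed by one $\MOD_m$ gate of depth at most $d-2$. By construction, $F_i=\Phi_i\bmod p_i$, where $\Phi_i$ is a $(p_i,d-3)$-polynomial of degree $\tO(U)$. For each $p$, let
\[\Psi_p=1-\prod_{i:\,p_i=p}\big(1-(\Phi_i-c_i)^{p-1}\big).\]
This is a $(p,d-3)$-polynomial of degree $\tO(U)$. It vanishes modulo $p$ exactly when $F_i=c_i$ for all $i$ with $p_i=p$. By Lemma~\ref{lem:linear}, $\Psi_p\bmod p$ is a level-$(d-2)$ form. The sum $\sum_p(m/p)\Psi_p$ vanishes modulo $m$ exactly when each $\Psi_p$ vanishes modulo $p$. This proves the claim.

Finally, take the OR of these gates over all tuples $c$ that arise from some $x\in X$ with $w(x)\ne v$. There are at most $m^k=\exp(O(L^3))$ such tuples, so the total size is $\exp(\tO(U))$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:acc}}
For $d\ge4$, every symmetric function has a depth-$d$ circuit of the form $\AND\circ\OR\circ\MOD_m\circ\cdots\circ\MOD_m$ and of size $\exp(\tO(n^{1/(2(r-1)(d-3)+3)}))$.
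\end{reminder}

\begin{proof}
Split the inputs into $U$ blocks of size at most $U^{\kappa-1}$, with weights $w_1,\ldots,w_U$. Fix a block $b$ and a value $v\in\{0,\ldots,n\}$. We derandomize Lemma~\ref{lem:random} by the method of Ajtai and Ben-Or~\cite{AB84}. Draw independent circuits $C_{i,j}$ for $[w_b\ne v]$, with $1\le i,j\le n+1$, and consider $\bigwedge_i\bigvee_jC_{i,j}$.

If $w_b(x)\ne v$, this circuit errs only when all $C_{i,j}$ in some row $i$ are wrong. That has probability at most $(n+1)n^{-2(n+1)}$. If $w_b(x)=v$, it errs only when every row contains a wrong circuit. That has probability at most $((n+1)/n^2)^{n+1}$. Both bounds are less than $2^{-n}$, so some choice of the $C_{i,j}$ is correct on all inputs. Merging adjacent OR gates gives
\[[w_b\ne v]=\bigwedge_{i=1}^{n+1}D_{b,v,i},\]
where each $D_{b,v,i}$ is an OR of $\MOD_m$ circuits of depth at most $d-2$ and has size $\exp(\tO(U))$.

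Let $Z$ be the set of tuples $(v_1,\ldots,v_U)\in\{0,\ldots,n\}^U$ with $g(\sum_bv_b)=0$. The function $f$ accepts exactly when the tuple of block weights lies outside $Z$. By distributivity,
\[f=\bigwedge_{(v_1,\ldots,v_U)\in Z}\ \bigvee_{b=1}^U[w_b\ne v_b]
=\bigwedge_{(v_1,\ldots,v_U)\in Z}\ \ \bigwedge_{1\le i_1,\ldots,i_U\le n+1}\ \bigvee_{b=1}^UD_{b,v_b,i_b}.\]
Merge adjacent gates of the same type once more. The top AND has fan-in at most $(n+1)^{2U}$. The circuit has depth $d$ and size $\exp(\tO(U))$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Each layer of $\MOD_m$ gates adds $r-1$ to the denominator of our exponent in $\CC^0$, and adds $2(r-1)$ in $\ACC^0$. A faster rate in $\ACC^0$ would refute Hypothesis~\ref{hyp}. Whether pure $\MOD_m$ circuits can also achieve the rate $2(r-1)$ is open.

It also remains open to beat the exponent $1/r$ in depth three with an ordinary $\MOD_m$ output gate. Suppose such a circuit computes OR. On the all-zero input, the sum entering the output gate is nonzero modulo some $m_q$. On every other input, it is zero modulo $m_q$. So the output gate can be replaced by a $\MOD_{m_q}$ gate. Since MAJORITY restricts to OR on about half of its variables, any improvement for MAJORITY would give better depth-three circuits for OR with a prime-power output modulus. We know of no such circuits with exponent below $1/r$. The $\HALF_m$ gate avoids this obstacle because its accepting set is not a product of conditions on the separate primes.

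With a generalized output gate, two concrete questions are whether depth-three circuits modulo $6$ can compute MAJORITY in size $\exp(n^{1/2-\Omega(1)})$, and how far the exponent $3/(4r-1)$ can be lowered.

\appendix

\section{Proof of Theorem~\ref{thm:optimal}}\label{app}

\begin{reminder}{Theorem~\ref{thm:optimal}}
Under Hypothesis~\ref{hyp}, for all $d\ge4$ we have $2(r-1)(d-3)+3\le\kappa^*(m,d)\le2(r-1)d$.
\end{reminder}

The left inequality is Theorem~\ref{thm:acc}, since logarithmic factors do not affect the supremum. For the right inequality, we repeat the deduction of Osaki and Mori from their approximation theorem.

\begin{theorem}[\cite{OM26}]
For every $m$ with $r\ge2$ distinct prime factors, there is a constant $C_m$ with the following property. If $f$ has a depth-$d$ $\AC^0[m]$ circuit of size $S\ge2$, where inputs count toward the size, then for every $\eps\in(0,1/4)$ the torus degree of $f$ at error $\eps$ is at most $C_m^d(\log S)^{(r-1)d}\log(1/\eps)$.
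\end{theorem}

Repeated wires cause no difficulty here. Make $m$ copies of every gate and input, apply the theorem, and identify the copies of each input in the resulting polynomial.

Suppose MAJORITY has a depth-$d$ $\AC^0[m]$ circuit of size $S\ge n$. Taking $\eps=1/(20n)$ and applying Hypothesis~\ref{hyp}, we get
\[\sqrt{n/\log n}=O\big((\log S)^{(r-1)d}\log n\big).\]
Hence $\log S=\Omega\big((n/\log^3n)^{1/(2(r-1)d)}\big)$, and so $\kappa^*(m,d)\le2(r-1)d$. \qed

\end{document}
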